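\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

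\title{Positivity of beta addition with two spikes on each side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a sum of two independent, orthogonally, unitarily or symplectically invariant matrices has a conjectural analogue for every $\beta>0$, defined by multiplying multivariate Bessel functions.
The conjecture is that this product is the transform of a probability measure.
We prove it in every dimension $N$ when one spectrum is arbitrary and the other is constant except for its two largest and two smallest points.
The parameter $\beta$ can be any positive integer, or any real number with $\beta\geq 3N-6$.
The measure is explicit: it is the law of the zeros of the determinant of a random rational function with values in a spin factor.
The conjecture for two general spectra of general size is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

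\subsection{Preface}

Two basic operations on invariant random matrices are cutting out a corner and adding an independent matrix.
Over the reals, complex numbers and quaternions ($\beta=1,2,4$), each of them induces a Markov kernel on spectra.
For corners the kernel has an explicit density, which makes sense for all $\beta>0$ and defines the \emph{orbital beta process}.
Cuenca \cite{Cu} identified the universal limit of its bottom levels by using multivariate Bessel functions as Fourier transforms.

Bessel functions also say what addition should be at general $\beta$: the transforms of the summands are multiplied \cite{GM}.
This time no manifestly positive density comes with the definition, and it is not known whether the result is a probability measure.
That it is one was conjectured in harmonic analysis \cite{R03} and again in random matrix theory \cite[Conjecture 1.3]{BCG}.
Without it, one cannot even speak of the orbital beta process of a sum.

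In this paper we construct the missing measure for perturbations with up to four spikes, in any dimension and for an unbounded set of values of $\beta$.

\subsection{Beta addition}

Put $\theta=\beta/2$ and $\W_N=\{a\in\R^N: a_1\geq\dots\geq a_N\}$.
Let $\B_a(x)=\B_a(x;\theta)$ be the multivariate Bessel function of type $A_{N-1}$, normalized by $\B_a(0)=1$; see Section \ref{sec:bessel}.

\begin{df}
Given $a,b\in\W_N$, we say that \emph{$a\boxplus_\beta b$ exists} if there is a compactly supported probability measure $\kappa_{a,b}$ on $\W_N$ such that
\begin{equation}\label{eq:product}
\B_a(x)\,\B_b(x)=\int_{\W_N}\B_c(x)\,\kappa_{a,b}(dc)\qquad\text{for all }x\in\C^N.
\end{equation}
\end{df}

For $\beta=1,2,4$, the measure $\kappa_{a,b}$ is the law of the spectrum of $A+UBU^*$, where $A,B$ have spectra $a,b$ and $U$ is Haar distributed.

\subsection{Main result}

\begin{thm}\label{thm:main}
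Let $N\geq4$, and let $\beta$ be a positive integer or a real number with $\beta\geq3N-6$.
Then $a\boxplus_\beta b$ exists for every $a\in\W_N$ and every $b\in\W_N$ such that
\begin{equation}\label{eq:spikes}
b_3=b_4=\dots=b_{N-2}.
\end{equation}
\end{thm}

The sizes of the four spikes $b_1,b_2,b_{N-1},b_N$ are unrestricted, and so are the gaps of $a$.
For $N=4,5$, condition \eqref{eq:spikes} is empty.
The random variable with law $\kappa_{a,b}$ is described in Theorem \ref{thm:model}.

The measure $\kappa_{a,b}$ is determined by its moments and is weakly continuous in $a$, so the theorem can be iterated.
Together with \cite[Proposition 4.1]{Cu}, it gives the following.

\begin{cor}
Let $N,\beta$ be as above, let $a\in\W_N$, and let $b^{(1)},\dots,b^{(r)}$ satisfy \eqref{eq:spikes}.
There is a random $c\in\W_N$ with $\E\,\B_c(x)=\B_a(x)\prod_j\B_{b^{(j)}}(x)$.
The $m$-th level $c^{(m)}$ of the orbital beta process with top level $c$ satisfies
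$$\E\,\B_{c^{(m)}}(y)=\B_a(y,0^{N-m})\prod_{j=1}^r\B_{b^{(j)}}(y,0^{N-m}),\qquad y\in\C^m.$$
\end{cor}

Theorem \ref{thm:main} falls short of the full conjecture in two respects.
For $N\geq6$ it does not cover a general $b$, and it says nothing about non-integer $\beta<3N-6$.

\subsection{Methodology}\label{sec:method}

Take $\beta\in\{1,2,4\}$ for a moment, and shift $b$ so that its repeated value is $0$.
The form $B$ has at most two positive and two negative eigenvalues, so it vanishes on a subspace of codimension two.
In a suitable basis,
$$A=\begin{pmatrix}\operatorname{diag}(\mu)&u\\ u^*&\alpha\end{pmatrix},\qquad B=\begin{pmatrix}0&d\\ d^*&\delta\end{pmatrix},$$
with $2\times2$ blocks $\alpha,\delta$.
Thus $A$ and $A+B$ \emph{share a corner} of size $N-2$.
By Schur complementation, the spectra of $A$, $B$ and $A+B$ depend only on $\mu$ and on the Hermitian $2\times2$ matrices $\alpha$, $\delta$, $u_i^*u_i$, $d_i^*d_i$ and $u_i^*d_i+d_i^*u_i$, where $u_i,d_i$ are the rows of $u,d$.

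The rows make no sense for other $\beta$.
Hermitian $2\times2$ matrices do make sense for every positive integer $\beta$: they form a \emph{spin factor}.
So we can write down a candidate for $\kappa_{a,b}$, and the work is to prove \eqref{eq:product} with no invariance group at hand.
We lift the generator of Dyson Brownian motion to the spin factor data, and we show that the passage from $A$ to $A+B$ commutes with the lift.
This commutation reduces to the M\"obius invariance of a matrix cross-ratio.
An $\mathfrak{sl}_2$ argument then upgrades commutation with this one operator to the product formula.
Finally, the model involves only $3N-5$ unit vectors of $\R^\beta$, through their Gram matrix, and this allows continuation to real $\beta$.

\subsection{Related literature}

Apart from $\beta=1,2,4$, the classical cases of \eqref{eq:product} are $N=2$ (see \cite{K}), the octonionic case $N=3$, $\beta=8$, and perturbations of rank one (see \cite{FR}).
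R\"osler \cite{R03} proved positivity, for all root systems, when one factor is averaged over a sphere.
Biane, Bougerol and O'Connell \cite{BBO} treated all Coxeter groups at $\theta=1$.
Gaussian and Laguerre summands are available for all $\beta$ and underlie the recent works \cite{KX,PX}.
The general statement would follow from Stanley's conjecture \cite{St} on products of Jack polynomials; see \cite{GM}.
I do not know of a published positivity result for a deterministic perturbation of rank four in general dimension with $\beta\notin\{1,2,4\}$.

Several ingredients come from elsewhere.
Computing with matrices over a fictitious field of dimension $\beta$ is Edelman's proposal \cite{Ed}, and spin factors appear as matrix models in \cite{Gu}.
The measure on the null cone in Section \ref{sec:spin} is the first nonzero Wallach point \cite{FK}, and the kernels $P_Z$ are those of Wishart processes on symmetric cones \cite{CKMT}.
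The lifted generator is modelled on the Dyson eigenvector flow \cite{BY} and on spin Calogero--Moser systems \cite{GH}.
Lemma \ref{lem:commutant} rests on a formula of Heckman \cite{H}.
The continuation in the dimension follows an idea of R\"osler \cite{R07}.

\subsection{Organization of the article}

Section \ref{sec:bessel} reduces \eqref{eq:product} to a statement on polynomials.
Section \ref{sec:spin} contains the computations in the spin factor, and Section \ref{sec:lift} constructs the lifted generator.
Theorem \ref{thm:main} is proved for integer $\beta$ in Section \ref{sec:integer} and for real $\beta$ in Section \ref{sec:real}.

\subsection{Notation}

\begin{itemize}
\item $n=N-2$, $|a|$ is the Euclidean norm, and $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$.
\item $\PP$ is the algebra of real symmetric polynomials in $a_1,\dots,a_N$, and $p_2(a)=|a|^2$. A polynomial is identified with the operator of multiplication by it.
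\item $E$ is the Euler operator, which multiplies a homogeneous function by its degree.
\item For a second order operator $\LL$ with $\LL1=0$, we write $\Gamma(F,G)=\frac12\big(\LL(FG)-F\LL G-G\LL F\big)$.
\item In Sections \ref{sec:spin}--\ref{sec:integer}, $\beta$ is a positive integer.
\end{itemize}

\section{Multivariate Bessel functions}\label{sec:bessel}

\subsection{Dunkl operators}

We recall some standard facts; see \cite{D,Op} and the survey \cite{RV}.
The Dunkl operators
$$\xi_i=\partial_i+\theta\sum_{j\neq i}\frac{1-s_{ij}}{a_i-a_j}$$
commute, and $L=\sum_i\xi_i^2$ satisfies $[L,a_i]=2\xi_i$.
On $\PP$,
$$L=\sum_i\partial_i^2+2\theta\sum_{i\neq j}\frac{\partial_i}{a_i-a_j},\qquad [L,p_2]=4E+2d_N,\qquad d_N=N+\theta N(N-1).$$
For $\theta\geq0$, the pairing $[p,q]_\theta=(p(\xi)q)(0)$ is an inner product on $\PP$, and different degrees are orthogonal.

The function $\B_a(x)$ is entire, symmetric in $a$ and in $x$, and unchanged when $a$ and $x$ are exchanged.
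It satisfies $q(\xi)\B_a(x)=q(x)\B_a(x)$ for $q\in\PP$, with $\xi$ acting on $a$.
Hence its homogeneous component $\B^{(k)}(a,x)$, of degree $k$ in $a$ and in $x$, is the reproducing kernel of $[\cdot,\cdot]_\theta$ in degree $k$.
In particular, the coefficients of $\B^{(k)}$ are rational in $\theta$, with no poles on $[0,\infty)$.
We also have $\B_{b+(t,\dots,t)}(x)=e^{t(x_1+\dots+x_N)}\B_b(x)$.

For $p\in\PP$ define
$$\tau_bp=\sum_{k\geq0}\B^{(k)}(\xi,b)\,p\ \in\PP.$$
Call a triple $(\theta,a,b)$ \emph{good} if some probability measure $\kappa$ on $\{c\in\W_N:|c|\leq|a|+|b|\}$ satisfies $\int p\,d\kappa=(\tau_bp)(a)$ for all $p\in\PP$.

\begin{lem}\label{lem:good}
The set of good triples is closed in $(0,\infty)\times\W_N\times\W_N$.
If $(\theta,a,b)$ is good, then $a\boxplus_{2\theta}b$ exists.
\end{lem}

\begin{proof}
The first claim follows from weak compactness and the continuity of $(\tau_bp)(a)$ in $(\theta,a,b)$.
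For the second, the eigenvalue equation gives
$$\int\B^{(l)}(c,x)\,\kappa(dc)=\sum_{k=0}^l\B^{(k)}(x,b)\,\B^{(l-k)}(a,x).$$
Summing over $l$ gives \eqref{eq:product}.
\end{proof}

\subsection{Operators that commute with the Laplacian}

\begin{lem}\label{lem:commutant}
Let $X:\PP\to\PP$ be linear and homogeneous of degree $-k$.
Assume that $[L,X]=0$ and that
$$[f_0,[f_1,\dots,[f_k,X]\dots]]=0\qquad\text{for all }f_0,\dots,f_k\in\PP.$$
Then $X=q(\xi)$ for some $q\in\PP$ that is homogeneous of degree $k$.
\end{lem}

\begin{proof}
Let $Y_j=(\ad p_2)^jX$, which has degree $2j-k$.
From $[L,p_2]=4E+2d_N$ and $[L,X]=0$, induction gives $[L,Y_j]=4j(j-1-k)Y_{j-1}$.
The coefficient is nonzero for $1\leq j\leq k$, so $(\ad L)^kY_k$ is a nonzero multiple of $X$.
By hypothesis $Y_k$ commutes with all multiplications, so it is multiplication by a homogeneous polynomial $q$ of degree $k$.
Finally, $[L,a_i]=2\xi_i$ and $[L,\xi_i]=0$ give $(\ad L)^kq=2^kk!\,q(\xi)$.
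\end{proof}

\section{The spin factor}\label{sec:spin}

\subsection{Algebraic identities}

Fix real symmetric matrices $\gamma_0,\dots,\gamma_\beta$, of some size $s$, which anticommute and square to $1$.
The spin factor $J$ is the $(\beta+2)$-dimensional space of matrices
$$x=(p,q,y):=\frac{p+q}2+\frac{p-q}2\,\gamma_0+\sum_{j=1}^\beta y_j\gamma_j,\qquad p,q\in\R,\ y\in\R^\beta.$$
Let $\tr$ be $2/s$ times the matrix trace, and set
$$\det x=pq-|y|^2,\qquad\bar x=\tr x-x,\qquad\la x,x'\ra=\tr(xx'),\qquad(x,x')=\tfrac12\la\bar x,x'\ra.$$
Then $\tr x=p+q$, $\la x,x\ra=p^2+q^2+2|y|^2$ and $x\bar x=\det x$.
The form $(\cdot,\cdot)$ is the polarization of $\det$ and has signature $(1,\beta+1)$.

The matrix determinant of $x$ is $(\det x)^{s/2}$.
For any $s\times s$ matrix with positive determinant, we write $\det$ for that determinant to the power $2/s$.
This agrees with the previous definition on positive definite elements of $J$.
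We write $x>0$ for positive definiteness.

Polarizing $x\bar x=\det x$ gives $xe+\bar e\bar x=\la x,e\ra$, and therefore
\begin{equation}\label{eq:quadratic}
xex=\la x,e\ra x-(\det x)\,\bar e\ \in J\qquad(x,e\in J).
\end{equation}
Let $Q_x:J\to J$ be the map $e\mapsto xex$.
By \eqref{eq:quadratic}, the trace of $Q_xQ_y$ on $J$ is $\la x,y\ra^2+(\beta-2)\det x\det y$.
Also by \eqref{eq:quadratic}, $\tr(xyxy)=\la x,y\ra^2-2\det x\det y$.
Hence
\begin{equation}\label{eq:trace}
\operatorname{Tr}_J(Q_xQ_y)=\theta\la x,y\ra^2+(1-\theta)\tr(xyxy).
\end{equation}
The gradient of $\log\det$ at $x$ is $x^{-1}$, and its Hessian is $-Q_{x^{-1}}$.
Below we often transpose a product of symmetric matrices under $\tr$.

\subsection{The null cone}

Let $\NN=\{W\in J:\det W=0,\ \tr W\geq0\}$.
Its elements are positive semidefinite.
Write them as $(p,q,\sqrt{pq}\,e)$ with $e\in S^{\beta-1}$, and define
$$\mm(dW)=\Gamma(\theta)^{-2}(pq)^{\theta-1}\,dp\,dq\,de,$$
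where $de$ is the uniform probability measure.
Put $e_Y(W)=e^{-\la Y,W\ra}$.
Expanding with
\begin{equation}\label{eq:sphere}
\int_{S^{\beta-1}}e^{-2t\cdot e}\,de=\sum_{k\geq0}\frac{|t|^{2k}}{k!\,(\theta)_k},
\end{equation}
we find, for $Y>0$,
\begin{equation}\label{eq:laplace}
\int e_Y\,d\mm=(\det Y)^{-\theta},\qquad\int We_Y\,d\mm=\theta\,Y^{-1}(\det Y)^{-\theta}.
\end{equation}
For $Z>0$, let $\mm_Z$ be the probability measure $(\det Z)^{-\theta}e_{Z^{-1}}\mm$.

The next definition replaces the cross term $u_i^*d_i+d_i^*u_i$ of Section \ref{sec:method}.

\begin{df}\label{def:cross}
Let $W,D\in\NN$.
If $(W,D)>0$, the $(\cdot,\cdot)$-orthogonal complement of $W$ and $D$ is negative definite of dimension $\beta$.
A \emph{cross term} for $(W,D)$ is a uniformly distributed point $C$ of the sphere
$$\{C\in J:(C,W)=(C,D)=0,\ \det C=-2(W,D)\}.$$
If $(W,D)=0$, the cross term is $C=0$.
\end{df}

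Let $Y\in J$.
We have $\la Y,C\ra=2(\bar Y,C)$, and the projection of $\bar Y$ to the complement has squared length $2(\bar Y,W)(\bar Y,D)/(W,D)-\det Y$.
So $\la Y,C\ra$ has the law of $2t\cdot e$, where
$$|t|^2=\la Y,W\ra\la Y,D\ra-2(W,D)\det Y=\la YWY,D\ra.$$
By \eqref{eq:sphere},
\begin{equation}\label{eq:cross}
\E\,e^{-\la Y,C\ra}=\sum_{k\geq0}\frac{\la YWY,D\ra^k}{k!\,(\theta)_k}.
\end{equation}
Thus the moments of $C$ are polynomials in $(W,D)$.
Taking $Y=1$ shows that $|\tr C|\leq2\sqrt{\tr W\tr D}$.
Since $\det(W+\epsilon C+\epsilon^2D)=0$, we get, for all real $\epsilon$,
\begin{equation}\label{eq:stay}
W+\epsilon C+\epsilon^2D\in\NN,\qquad\sqrt{\tr(W+C+D)}\leq\sqrt{\tr W}+\sqrt{\tr D}.
\end{equation}

For $Z>0$, let $P_Z$ be the Markov kernel on $\NN$ that sends $W$ to $W+C+D$, where $D$ has law $\mm_Z$ and $C$ is a cross term for $(W,D)$.

\begin{lem}\label{lem:PZ}
If $Z^{-1}+Y>0$, then
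$$P_Ze_Y=\det(1+YZ)^{-\theta}e_{Y^Z},\qquad Y^Z:=(1+YZ)^{-1}Y=Y(1+ZY)^{-1}.$$
Consequently $P_Z$ preserves polynomials, and $P_ZP_{Z'}=P_{Z+Z'}$.
\end{lem}

\begin{proof}
Put $M=Z^{-1}+Y$ and $V=YWY\in\NN$.
Since $\det(M+tV)=(1+t\la V,M^{-1}\ra)\det M$, formula \eqref{eq:laplace} gives $\int\la V,D\ra^k\,\mm_{M^{-1}}(dD)=(\theta)_k\la V,M^{-1}\ra^k$.
Integrating \eqref{eq:cross} term by term,
$$P_Ze_Y(W)=(\det Z\det M)^{-\theta}\exp\big(-\la Y-YM^{-1}Y,W\ra\big),$$
and $Y-YM^{-1}Y=Y^Z$.
The last two claims follow by differentiating at $Y=0$ and by composing the formula with itself.
\end{proof}

\subsection{Two differential operators}

Define second order operators $\cA$ on $J$ and $\cR$ on $J\times J$ by their action on exponentials:
\begin{align*}
\cA\,e_Y&=2\big(\la Y^2,W\ra-\theta\tr Y\big)e_Y,\\
\cR(e_{Y_1}\otimes e_{Y_2})&=2\big(\tr(YW_1YW_2)+\theta\la Y,W_1-W_2\ra\big)\,e_{Y_1}\otimes e_{Y_2},\qquad Y:=Y_1-Y_2.
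\end{align*}
In particular $\cA W=2\theta$ and $\cR W_1=-\cR W_2=2\theta(W_2-W_1)$.
The operator $\cR$ annihilates all functions of $W_1+W_2$.

\begin{lem}\label{lem:spin}
\leavevmode
\begin{enumerate}
\item[(a)] On polynomials, $\cA-2W\cdot\nabla$ is symmetric in $L^2(\mm_1)$, and $\cR$ is symmetric in $L^2(\mm_1\otimes\mm_1)$.
Hence $\cA$ and $\cR$ are well defined on polynomial functions on $\NN$ and $\NN^2$.
\item[(b)] On these functions, $\cA$ commutes with $P_Z$, and $\cR$ commutes with $P_Z\otimes P_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1.}
With $M=1+X+Y$, formula \eqref{eq:laplace} gives
$$\int e_X\,(\cA-2W\cdot\nabla)e_Y\,d\mm_1=-2\theta\tr(YXM^{-1})(\det M)^{-\theta}.$$
Next abbreviate $\mathbf e_X=e_{X_1}\otimes e_{X_2}$, $X=X_1-X_2$, and let $M_i=X_i+Y_i>0$.
Using \eqref{eq:laplace} and $M_1^{-1}-M_2^{-1}=-M_1^{-1}(X+Y)M_2^{-1}$, we get
\begin{equation}\label{eq:crossratio}
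\int\mathbf e_X\,\cR\mathbf e_Y\,d\mm^{\otimes2}=-2\theta^2\tr\big(XM_1^{-1}YM_2^{-1}\big)(\det M_1\det M_2)^{-\theta}.
\end{equation}
Both right sides are unchanged when the $X$'s and the $Y$'s are exchanged.
Replacing $X_i$ by $1+X_i$ in \eqref{eq:crossratio} and differentiating at $0$ proves the symmetry in (a).
If a polynomial vanishes on the cone, then by symmetry its image is orthogonal to all polynomials, so the image vanishes on the cone too.

\textit{Step 2.}
By Lemma \ref{lem:PZ}, $\cA=2\frac{d}{dt}P_{t1}\big|_{t=0}$ on polynomials, so $\cA$ commutes with $P_Z$.

\textit{Step 3.}
Write $P=P_Z\otimes P_Z$.
Let $X_i>0$, let $Y_i$ be close to $0$, and put
$$G_i=X_i+Y_i+Y_iZX_i=(1+Y_iZ)(X_i+Y_i^Z).$$
Exchanging $X_i$ and $Y_i$ transposes $G_i$.
By Lemma \ref{lem:PZ},
$$\psi:=\int\mathbf e_X\,P\mathbf e_Y\,d\mm^{\otimes2}=(\det G_1\det G_2)^{-\theta}=\int\mathbf e_Y\,P\mathbf e_X\,d\mm^{\otimes2}.$$
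Differentiating in $Y_1,Y_2$ shows that $\int\mathbf e_X\,P\cR\mathbf e_Y=\int(P\mathbf e_X)\,\cR\mathbf e_Y$.
Now
$$Y_1^Z-Y_2^Z=(1+Y_1Z)^{-1}Y(1+ZY_2)^{-1},$$
while $(X_1+Y_1^Z)^{-1}=G_1^{-1}(1+Y_1Z)$ and $(X_2+Y_2^Z)^{-1}=(1+ZY_2)G_2^{-T}$.
Therefore \eqref{eq:crossratio} gives
$$\int\mathbf e_X\,\cR P\mathbf e_Y\,d\mm^{\otimes2}=-2\theta^2\psi\tr\big(XG_1^{-1}YG_2^{-T}\big).$$
The same computation with the roles exchanged, together with the symmetry of \eqref{eq:crossratio}, gives
$$\int(P\mathbf e_X)\,\cR\mathbf e_Y\,d\mm^{\otimes2}=-2\theta^2\psi\tr\big(YG_1^{-T}XG_2^{-1}\big).$$
The two traces agree by transposition.
Differentiating at $Y_1=Y_2=0$, we see that for every polynomial $F$ the function $(\cR P-P\cR)F$ has zero Laplace transform.
This proves (b).
\end{proof}

\section{Lifting Dyson Brownian motion}\label{sec:lift}

\subsection{The state space}

Let $\Omega=\R^n\times J\times\NN^n$.
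For $\omega=(\mu,\alpha,W)\in\Omega$, define
$$H(z)=z-\alpha-\sum_{i=1}^n\frac{W_i}{z-\mu_i},\qquad\chi_\omega(z)=\prod_{i=1}^n(z-\mu_i)\cdot\det H(z).$$
Since $\det W_i=0$, the function $\det H$ has no double poles when the $\mu_i$ are distinct.
So $\chi_\omega$ is a monic polynomial of degree $N$, with coefficients polynomial in $\omega$.
If $\Im z>0$, then $\Im H(z)>0$, so $H(z)$ is invertible and $\det H(z)\neq0$.
Hence all zeros of $\chi_\omega$ are real.
Denote them by $a(\omega)\in\W_N$, and write $\iota p=p\circ a$ for $p\in\PP$.
Expanding $\log\chi_\omega$ at infinity gives
\begin{equation}\label{eq:norm}
|a(\omega)|^2=|\mu|^2+\la\alpha,\alpha\ra+2\sum_i\tr W_i.
\end{equation}

Give $\mu$ and $\alpha$ degree one, and $W$ degree two.
Let $\QQ$ be the graded algebra of functions on $\Omega$ generated by the Laurent coefficients at infinity of $H(z)$ and of $\lambda(z)=\sum_i\log(z-\mu_i)$.
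In other words, $\QQ$ is generated by the coordinates of $\alpha$, $\sum_i\mu_i^kW_i$ and $\sum_i\mu_i^k$, $k\geq0$.
The map $\iota$ sends $\PP$ to $\QQ$ and preserves degrees.

On the set where the $\mu_i$ are distinct, define
\begin{equation}\label{eq:lift}
\LL=\sum_i\partial_{\mu_i}^2+2\theta\sum_{i\neq j}\frac{\partial_{\mu_i}}{\mu_i-\mu_j}+\Delta_\alpha+\sum_i\cA_i+\sum_{i<j}\frac{\cR_{ij}}{(\mu_i-\mu_j)^2}.
\end{equation}
Here $\Delta_\alpha$ is the Laplacian of $(J,\la\cdot,\cdot\ra)$, $\cA_i$ acts on $W_i$, and $\cR_{ij}$ acts on $(W_i,W_j)$.

\begin{prop}\label{prop:lift}
The operator $\LL$ preserves $\QQ$, lowers degrees by two, and satisfies $\LL\iota=\iota L$.
\end{prop}

\begin{proof}
Throughout, $z\neq w$ are large real numbers and primes denote derivatives in these variables.

\textit{Step 1: the action on generators.}
Put
$$K=\frac{H(z)-H(w)}{z-w}=1+\sum_i\frac{W_i}{(z-\mu_i)(w-\mu_i)}.$$
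We claim that, for $Y,Y'\in J$,
\begin{gather}
\Gamma\big(\la Y,H(z)\ra,\la Y',H(w)\ra\big)=\tr(YKY'K),\label{eq:G1}\\
\Gamma\big(H(z),\lambda(w)\big)=-\partial_zK,\qquad\Gamma\big(\lambda(z),\lambda(w)\big)=-\frac{\lambda'(z)-\lambda'(w)}{z-w},\label{eq:G2}\\
\LL H=(1-\theta)H''-2\theta\lambda'H',\qquad\LL\lambda=(1-\theta)\lambda''-\theta(\lambda')^2.\label{eq:G3}
\end{gather}
To check \eqref{eq:G1}, expand its right side in the $W_i$.
The constant term comes from $\Delta_\alpha$, the linear terms from the $\cA_i$, and the terms in $W_iW_j$ with $i\neq j$ from the $\cR_{ij}$.
The remaining terms come from the $\partial_{\mu_i}^2$, because $\tr(YW_iY'W_i)=\la Y,W_i\ra\la Y',W_i\ra$ by \eqref{eq:quadratic}.
The identities \eqref{eq:G2} and the formula for $\LL\lambda$ involve only the $\mu$-derivatives and are direct.

For $\LL H$, write $H=z-\alpha-G$.
The operators $\partial_{\mu_i}^2$ contribute $G''$ to $\LL G$, and the $\cA_i$ contribute $2\theta\lambda'$.
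The drift in $\mu$ and the $\cR_{ij}$ together contribute
$$2\theta\sum_{i\neq j}\frac{W_i}{(\mu_i-\mu_j)(z-\mu_i)}\Big(\frac1{z-\mu_i}-\frac1{z-\mu_j}\Big)=2\theta\sum_{i\neq j}\frac{W_i}{(z-\mu_i)^2(z-\mu_j)}=-2\theta\lambda'G'-\theta G''.$$
This proves \eqref{eq:G3}.
By the Leibniz rule, \eqref{eq:G1}--\eqref{eq:G3} show that $\LL$ preserves $\QQ$.
Its degree is $-2$ by \eqref{eq:lift}.

\textit{Step 2: what must be shown.}
The function $\ell(z)=\sum_{i=1}^N\log(z-a_i)$ generates the power sums.
For the operator $L$ it satisfies
\begin{equation}\label{eq:target}
\Gamma(\ell(z),\ell(w))=-\frac{\ell'(z)-\ell'(w)}{z-w},\qquad L\ell=(1-\theta)\ell''-\theta(\ell')^2.
\end{equation}
By the Leibniz rule again, it suffices to prove the same two identities for $\LL$ and $\iota\ell=\lambda+h$, where $h=\log\det H$.

\textit{Step 3: the first identity.}
Write $H=H(z)$ and $\tilde H=H(w)$.
From \eqref{eq:G1} and \eqref{eq:G2},
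\begin{align*}
\Gamma(h(z),h(w))&=\tr(H^{-1}K\tilde H^{-1}K)=\frac{\la H^{-1},\tilde H\ra+\la\tilde H^{-1},H\ra-4}{(z-w)^2},\\
\Gamma(h(z),\lambda(w))&=-\la H^{-1},\partial_zK\ra=-\frac{h'(z)}{z-w}+\frac{2-\la H^{-1},\tilde H\ra}{(z-w)^2}.
\end{align*}
Add these, the second line with $z$ and $w$ exchanged, and $\Gamma(\lambda(z),\lambda(w))$.
The terms over $(z-w)^2$ cancel, and the first identity of \eqref{eq:target} remains.

\textit{Step 4: the second identity.}
At $w=z$, formula \eqref{eq:G1} reads $\la Y,Q_{H'}Y'\ra$.
The chain rule therefore gives
$$\LL h=\la H^{-1},\LL H\ra-\operatorname{Tr}_J(Q_{H^{-1}}Q_{H'}).$$
We have $h'=\la H^{-1},H'\ra$ and $h''=\la H^{-1},H''\ra-\tr(H^{-1}H'H^{-1}H')$.
By \eqref{eq:trace} and \eqref{eq:G3}, the terms $\la H^{-1},H''\ra$ cancel, and
$$\LL h=(1-\theta)h''-2\theta\lambda'h'-\theta(h')^2.$$
Adding $\LL\lambda$ gives the second identity of \eqref{eq:target}.
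\end{proof}

\subsection{The Gaussian measure}

Let $\PR$ be the probability measure on $\Omega$ under which $\mu,\alpha,W_1,\dots,W_n$ are independent, with the following laws:
\begin{itemize}
\item $\mu$ has density proportional to $\prod_{i<j}|\mu_i-\mu_j|^\beta e^{-|\mu|^2/2}$;
\item $\alpha$ has density proportional to $e^{-\la\alpha,\alpha\ra/2}$;
\item each $W_i$ has law $\mm_1$.
\end{itemize}

\begin{prop}\label{prop:condition}
Under $\PR$, the vector $a(\omega)$ has density proportional to $\prod_{i<j}(a_i-a_j)^\beta e^{-|a|^2/2}$ on $\W_N$.
For every $F\in\QQ$ there is $\Lambda F\in\PP$ such that $\E[F\mid a]=(\Lambda F)(a)$.
The map $\Lambda$ preserves degrees and satisfies $\Lambda\LL=L\Lambda$.
\end{prop}

\begin{proof}
\textit{Step 1.}
The operator $\OO=\LL-E$ is symmetric on $\QQ\subset L^2(\PR)$.
For the terms in $\mu$ and $\alpha$ this is integration by parts, and for the terms in $W$ it is Lemma \ref{lem:spin}(a).
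The terms can be treated one at a time because each is integrable.
Indeed, on $\{\mu_i=\mu_j\}$ a function $F\in\QQ$ depends on $W_i,W_j$ only through their sum.
So $\cR_{ij}F$ is divisible by $\mu_i-\mu_j$, and no singularity is worse than $|\mu_i-\mu_j|^{-1}$.

\textit{Step 2.}
By Proposition \ref{prop:lift}, $\E[\iota(L-E)p]=\E[\OO\iota p]=0$ for all $p\in\PP$.
These equations determine all symmetric moments of $a$ recursively, and the stated density satisfies them.
That density has Gaussian tails, so it is determined by these moments, and $\PP$ is dense in its $L^2$ space.

\textit{Step 3.}
On the finite-dimensional space of elements of $\QQ$ of degree at most $k$, the operator $\OO$ is symmetric with eigenvalues in $\{0,-1,\dots,-k\}$.
The space $\PP$ has an orthogonal basis of eigenfunctions of $L-E$, in which a polynomial of degree $j$ has eigenvalue $-j$.
If $F$ has degree at most $k$, it is thus orthogonal to the images under $\iota$ of all basis elements with $j>k$.
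Hence $\E[F\mid a]$ is a polynomial.

\textit{Step 4.}
Symmetry and $\OO\iota=\iota(L-E)$ give $\Lambda\OO=(L-E)\Lambda$.
Also $\Lambda(\iota f\cdot F)=f\,\Lambda F$ for $f\in\PP$.
From \eqref{eq:norm} we find $\Gamma(\iota p_2,F)=2EF$, so
$$[\OO,\iota p_2]=4E+2d_N-2\iota p_2,\qquad[L-E,p_2]=4E+2d_N-2p_2.$$
The map $\Lambda$ intertwines these two commutators.
Hence $\Lambda E=E\Lambda$, and then $\Lambda\LL=L\Lambda$.
\end{proof}

\section{Proof of the main theorem for integer $\beta$}\label{sec:integer}

\subsection{The model}

Fix $\delta\in J$.
Sample $\omega=(\mu,\alpha,W)$ from $\PR$, and independently sample i.i.d.\ $D_1,\dots,D_n$ with law $\mm_1$.
Given these, let $C_i$ be independent cross terms for the pairs $(W_i,D_i)$.
Put $S=\sum_iD_i$ and
$$\omega^\epsilon=\big(\mu,\ \alpha+\epsilon\delta,\ (W_i+\epsilon C_i+\epsilon^2D_i)_{i=1}^n\big),$$
which lies in $\Omega$ by \eqref{eq:stay}.
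Define three random points of $\W_N$:
$$a=a(\omega),\qquad b=a(0,\delta,D),\qquad c=a(\omega^1).$$
The vector $b$ depends only on $(\delta,S)$: it is the set of zeros of $z^{n-2}\det(z^2-\delta z-S)$.
By \eqref{eq:norm}, \eqref{eq:stay} and Minkowski's inequality,
\begin{equation}\label{eq:triangle}
|c|\leq|a|+|b|.
\end{equation}

\begin{thm}\label{thm:model}
For every $p\in\PP$, almost surely, $\E[p(c)\mid a,S]=(\tau_bp)(a)$.
Thus the conditional law of $c$ given $(a,b)$ is $\kappa_{a,b}$.
\end{thm}

\begin{proof}
For a polynomial function $F$ on $\Omega$, define
$$(T^\epsilon_SF)(\omega)=\E[F(\omega^\epsilon)\mid\omega,S]=\sum_{k\geq0}\epsilon^k(T_{S,k}F)(\omega).$$
Here we use a regular conditional distribution of $(D_i)$ given $S$, so the expression is defined for every $\omega$.
By \eqref{eq:cross}, it is a polynomial in $(\epsilon,\omega)$.
By scaling, $T_{S,k}$ is homogeneous of degree $-k$.

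\textit{Step 1: for almost every $S$, each $T_{S,k}$ preserves $\QQ$ and commutes with $\LL$.}
The density of $\mm_Z^{\otimes n}$ with respect to $\mm_1^{\otimes n}$ is a function of $S$.
Hence, for $Z>0$ and $\epsilon>0$,
\begin{equation}\label{eq:mixture}
(\det Z)^{-n\theta}\,\E_S\big[e^{\la1-Z^{-1},S\ra}\,T_S^\epsilon\big]=\sigma_{\epsilon\delta}\,P_{\epsilon^2Z}^{\otimes n},
\end{equation}
where $\sigma_{\epsilon\delta}$ translates $\alpha$ by $\epsilon\delta$.

The right side commutes with $\LL$, by \eqref{eq:lift} and Lemma \ref{lem:spin}(b).
It also preserves $\QQ$.
To see this, let $Y(t)$ be a $J$-valued polynomial with small coefficients.
By Lemma \ref{lem:PZ}, $P_Z^{\otimes n}$ sends $\exp(-\sum_i\la Y(\mu_i),W_i\ra)$ to
$$\exp\Big(-\theta\sum_i\log\det(1+Y(\mu_i)Z)-\sum_i\la Y(\mu_i)^Z,W_i\ra\Big).$$
The Taylor coefficients of this function in the coefficients of $Y$ lie in $\QQ$.

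On functions of bounded degree, preserving $\QQ$ and commuting with $\LL$ are finitely many linear conditions on an operator.
They hold for each coefficient in $\epsilon$ of the left side of \eqref{eq:mixture}, for all $Z>0$.
By uniqueness of the Laplace transform, they hold for $T_{S,k}$ for almost every $S$.
Fix such an $S$, valid for all $k$ and all degrees.

\textit{Step 2: the operator $X_k=\Lambda T_{S,k}\iota$ is a polynomial in the Dunkl operators.}
By Step 1 and Propositions \ref{prop:lift} and \ref{prop:condition}, $X_k$ maps $\PP$ to $\PP$, has degree $-k$, and commutes with $L$.
For $f_0,\dots,f_k\in\PP$,
$$\big([\iota f_0,\dots,[\iota f_k,T^\epsilon_S]\dots]F\big)(\omega)=\E\Big[F(\omega^\epsilon)\prod_{j=0}^k\big(\iota f_j(\omega)-\iota f_j(\omega^\epsilon)\big)\,\Big|\,\omega,S\Big].$$
The right side is divisible by $\epsilon^{k+1}$, so this iterated commutator vanishes for $T_{S,k}$.
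Both $\iota$ and $\Lambda$ commute with multiplication by elements of $\PP$, so it vanishes for $X_k$ as well.
Lemma \ref{lem:commutant} gives $X_k=q_k(\xi)$ with $q_k\in\PP$ homogeneous of degree $k$.

\textit{Step 3: identification of $q_k$.}
Since $\Lambda$ preserves degrees and constants, $(\Lambda F)(0)=F(0)$.
At $\omega=0$ the cross terms vanish and $\omega^1=(0,\delta,D)$.
Hence, for every $p\in\PP$,
$$\sum_k[q_k,p]_\theta=(\Lambda T_S^1\iota p)(0)=(T_S^1\iota p)(0)=p(b).$$
This says that $q_k=\B^{(k)}(\cdot,b)$, so $\Lambda T_S^1\iota=\tau_b$.
Finally, $S$ is independent of $\omega$, and therefore $\E[p(c)\mid a,S]=(\Lambda T^1_S\iota p)(a)$.
The last assertion of the theorem follows from \eqref{eq:triangle} and the proof of Lemma \ref{lem:good}.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

Let $a^\circ,b^\circ\in\W_N$, with $b^\circ$ satisfying \eqref{eq:spikes}.
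Shifting $b^\circ$ by a constant only shifts $\kappa_{a^\circ,b^\circ}$.
So we may assume that
$$b^\circ=(b_1,b_2,0^{N-4},b_{N-1},b_N),\qquad b_2\geq0\geq b_{N-1}.$$
Choose
\begin{equation}\label{eq:delta}
\delta=(b_1+b_N,\ b_2+b_{N-1},\ 0),\qquad S^\circ=(-b_1b_N,\ -b_2b_{N-1},\ 0).
\end{equation}
Then $z^{n-2}\det(z^2-\delta z-S^\circ)=\prod_i(z-b_i^\circ)$.
The element $S^\circ$ is a sum of two elements of $\NN$ and $n\geq2$, so $S^\circ$ lies in the support of $S$.
The vector $a$ is independent of $S$ and has full support, by Proposition \ref{prop:condition}.
Hence $(a^\circ,b^\circ)$ lies in the support of the law of $(a,b)$.

By Theorem \ref{thm:model} and \eqref{eq:triangle}, the triple $(\theta,a,b)$ is almost surely good.
By Lemma \ref{lem:good}, $(\theta,a^\circ,b^\circ)$ is good and $a^\circ\boxplus_\beta b^\circ$ exists.
This proves Theorem \ref{thm:main} for integer $\beta$.\hfill\qed

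\section{Proof of the main theorem for real $\beta$}\label{sec:real}

Keep $\delta$ as in \eqref{eq:delta}, and put $m=3n+1$.

\smallskip

\textit{Step 1: the model depends on $\R^\beta$ only through a Gram matrix.}
For integer $\beta$, we can write
$$\alpha=(\alpha',\alpha'',\sqrt r\,e_0),\qquad W_i=(p_i,q_i,\sqrt{p_iq_i}\,e_i),\qquad D_i=(p_i',q_i',\sqrt{p_i'q_i'}\,e_i').$$
Here $\alpha',\alpha''$ are standard Gaussians, the variables $r,p_i,q_i,p_i',q_i'$ have the Gamma law of shape $\theta$, the vectors $e_0,e_i,e_i'$ are uniform on $S^{\beta-1}$, and all are independent.

The cross terms can be produced from further independent uniform unit vectors $t_i$.
Set
$$V_i=\big(0,\ 2\sqrt{q_i/p_i}\;e_i\cdot t_i,\ t_i\big),\qquad C_i=\sqrt{2(W_i,D_i)}\,\Big(V_i-\frac{(V_i,D_i)}{(W_i,D_i)}\,W_i\Big).$$
Then $(V_i,W_i)=0$ and $\det V_i=-|t_i|^2$.
So $t_i\mapsto C_i$ is a linear similarity that carries $S^{\beta-1}$ onto the sphere of Definition \ref{def:cross}.

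The $\R^\beta$-component of $\delta$ is zero.
Therefore $(a,b,c)$ is a function of $\mu$, of the scalar variables above, and of the Gram matrix $\mathsf G$ of the $m$ unit vectors $e_0,e_i,e_i',t_i$.
This function does not depend on $\beta$.

\smallskip

\textit{Step 2: interpolation of the law.}
For integer $\beta\geq m$, the matrix $\mathsf G$ has density proportional to $(\det\mathsf G)^{(\beta-m-1)/2}$ on the set of $m\times m$ correlation matrices.
This density is integrable for all real $\beta>m-1$; see \cite[Sections 3.2 and 5.1]{Mu}.
Let $\PR_m$ be the joint law of $\mu$, the scalars and $\mathsf G$ when $\beta=m$.
For integer $\beta\geq m$, the joint law is then proportional to $\varrho^{\beta-m}\PR_m$, where
$$\varrho=\prod_{i<j}|\mu_i-\mu_j|\cdot\Big(r\det\mathsf G\prod_ip_iq_ip_i'q_i'\Big)^{1/2}.$$
For every real $\beta>m-1$, normalizing $\varrho^{\beta-m}\PR_m$ defines a probability measure $\PR_\beta$, which is equivalent to $\PR_m$.
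In particular, under $\PR_\beta$ the vectors $a,b,c$ are real and satisfy \eqref{eq:triangle}, and $(a^\circ,b^\circ)$ is in the support of $(a,b)$.

\smallskip

\textit{Step 3: analytic continuation.}
Fix $p\in\PP$ and a bounded measurable function $g(a,b)$ with compact support.
Write $\tau_b^\theta$ to show the dependence of $\tau_b$ on $\theta$.
Let $\pi(\beta)$ be a polynomial with no positive zeros that clears the denominators of $\tau_b^{\beta/2}p$.
The function
$$\Phi(\beta)=\pi(\beta)\int g(a,b)\big(p(c)-(\tau^{\beta/2}_bp)(a)\big)\varrho^{\beta-m}\,d\PR_m$$
is holomorphic for $\Re\beta>m-1$.
By Theorem \ref{thm:model}, it vanishes at all integers $\beta\geq m$.

By \eqref{eq:norm}, applied to $a$ and to $b$, the function $\varrho$ is bounded by some $M>0$ on the event $g\neq0$.
By \eqref{eq:triangle}, $c$ is bounded there too.
So for some integer $j$, the function $\beta^{-j}M^{-\beta}\Phi(\beta)$ is bounded on $\Re\beta\geq m$.
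The integers violate the Blaschke condition for a half-plane, so $\Phi\equiv0$.

\smallskip

\textit{Step 4.}
We have shown that for real $\beta>m-1=3N-6$, under $\PR_\beta$,
$$\E[p(c)\mid a,b]=(\tau_b^{\beta/2}p)(a)\qquad\text{for all }p\in\PP.$$
As in Section \ref{sec:conclusion}, the triple $(\beta/2,a^\circ,b^\circ)$ is good.
The endpoint $\beta=3N-6$ is an integer and was covered in Section \ref{sec:integer}.
Lemma \ref{lem:good} completes the proof of Theorem \ref{thm:main}.\hfill\qed

\begin{rem}
The number two in \eqref{eq:spikes} is the rank of the spin factor as a Jordan algebra.
To treat $k$ spikes on each side by the same method, one would need a simple Euclidean Jordan algebra of rank $k$ with off-diagonal dimension $\beta$.
For $k=3$ this forces $\beta\in\{1,2,4,8\}$, and for $k\geq4$ it forces $\beta\in\{1,2,4\}$ \cite{FK}.
The general conjecture therefore requires a different idea.
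\end{rem}

\end{document}
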